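\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Lipschitz-stability of Controlled Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
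Boedihardjo and Geng proved that paths controlled by a geometric rough path,
in Banach spaces and at any H\"older exponent, can be composed with Lipschitz
functions, and that this operation is locally Lipschitz continuous. We give a
short proof of their theorem. We regard a controlled path as a family of
polynomials on the free nilpotent group and estimate values instead of
coefficients. One Taylor estimate then bounds the remainders of all levels at
once, and no combinatorial identity is needed. The well-posedness of rough
differential equations is deduced as a consequence.
\end{abstract}

\section{Introduction}

A differential equation
\begin{equation}\label{eq:intro}
\dd Y_t=F(Y_t)\,\dd X_t,\qquad Y_0=y,
\end{equation}
has no classical meaning when $X$ is only $\beta$-H\"older continuous with
$\beta\le1/2$, as happens for Brownian sample paths. Lyons \cite{Lyo98} gave it
a meaning by enhancing $X$ to a \emph{rough path} $\X$, which prescribes the
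iterated integrals of $X$ up to order $N=[1/\beta]$. In Gubinelli's formulation
\cite{Gub04}, the unknown is a \emph{controlled rough path}
$\Y=(Y^0,\dots,Y^{N-1})$, consisting of a path and its derivatives with respect
to $\X$. The equation becomes a fixed point problem, once one knows that
$F(\Y)$ is again controlled and depends on $\Y$ in a locally Lipschitz way.

For $\beta>1/3$ this is a brief computation (cf.\ \cite{FH14}). For geometric
rough paths of arbitrary regularity in Banach spaces, it is the main theorem of
Boedihardjo and Geng \cite[Theorem 4.1]{BG22}. They observe that the remainder
of level zero is handled by Taylor's formula, and that the difficulty lies in
the higher levels. There they expand each derivative path of $F(\Y)$, match the
leading terms by a combinatorial identity for symmetrized coproducts, and
estimate three families of errors.

The purpose of this article is to show that the computation at level zero
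already gives all the levels. We view $\Y_t$ as the polynomial
$g\mapsto\sum_rY^r_t(g^r)$ on the free nilpotent group. Let $\alpha$ be the
H\"older exponent of $\Y$ and let $h=(t-s)^\alpha$. If $g$ is a group element
of size $h$, then so is $\X_{s,t}\otimes g$, and up to errors of order $h^N$,
\begin{equation}\label{eq:idea}
F(\Y)_t(g)\approx F\big(\Y_t(g)\big)\approx F\big(\Y_s(\X_{s,t}\otimes g)\big)
\approx F(\Y)_s(\X_{s,t}\otimes g).
\end{equation}
The outer steps are Taylor's formula, and the middle step holds because $\Y$ is
controlled. Now a polynomial of order $h^N$ on a ball of radius $h$ has $r$-th
coefficient of order $h^{N-r}$. For the difference of the two ends of
(\ref{eq:idea}), these are exactly the required remainder bounds. The same
three steps give the continuity estimate.

Composition theorems at arbitrary regularity are known in several other
frameworks: see Gubinelli \cite{Gub10} for branched rough paths,
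Cass-Driver-Litterer-Ferrucci \cite{CDLF22} for geometric rough paths in finite
dimensions, and Zhu-Gao-Li-Manchon \cite{ZGLM25} for general Hopf algebras. The
most economical argument we know of is Hairer's for modelled distributions
\cite[Section 4.2]{Hai14} (cf.\ Hairer-Pardoux \cite{HP15} for the dependence on
the model). It uses a product on the space of coefficients, the compatibility of
this product with changes of base point, and a re-expansion of every derivative
of $F$. None of these is used in (\ref{eq:idea}).

The closest work in viewpoint is that of Lyons-Yang \cite{LY14,LY15}. They lift
polynomial one-forms to the nilpotent group, treat integrands as slowly varying
objects on it, and prove a composition theorem for their dominated paths. We
borrow this viewpoint. Bounding the coefficients of a polynomial by its values
on a ball is a classical device (cf.\ Campanato \cite{Cam64}, and Folland-Stein
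\cite{FS82} for polynomials on homogeneous groups), and it is well known that
the nilpotent group spans the truncated tensor algebra. Our contribution is to
use these facts to reduce all levels to (\ref{eq:idea}). The application to
(\ref{eq:intro}) follows the usual scheme of \cite{Gub04,FH14,BG22}, and is
included so as to recover \cite[Theorem 6.1]{BG22} as well. The only result
we quote from rough path theory is the sewing lemma, which is used for this
application alone.

\vspace{2mm}\noindent\textbf{Organization.} Section 2 fixes the setting.
Section 3 contains two elementary estimates, and Section 4 the proof of the
stability theorem. Rough integrals and differential equations are treated in
Sections 5 and 6.

\section{Preliminary notions}

The setting is that of \cite{BG22}. We fix an integer $N\ge1$ and exponents
$\frac1{N+1}\le\alpha<\beta\le\frac1N$.

\subsection{Geometric rough paths}

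Let $U,V,W$ be Banach spaces. Tensor powers are completed under
\emph{admissible} norms, meaning that $|\xi\otimes\eta|\le|\xi||\eta|$ and that
permutations of the factors are isometries. As in \cite[Section 2.1]{BG22},
bounded linear maps on $V^{\otimes r}$ are identified with bounded $r$-linear
maps on $V$. In other words, there is a constant $\kappa$ such that
\begin{equation}\label{eq:ident}
|A|\le\kappa\sup_{|v_1|,\dots,|v_r|\le1}|A(v_1\otimes\cdots\otimes v_r)|
\end{equation}
for every bounded operator $A$ on $V^{\otimes r}$, $r\le N$. For projective
norms $\kappa=1$. Proposition \ref{prop:norms} shows that the stability theorem
also holds without this convention. Constants may always depend on
$N,\alpha,\beta,\kappa$.

Let $T^{(N)}(V)\triangleq\bigoplus_{r=0}^NV^{\otimes r}$ be the truncated tensor
algebra. The degree $r$ component of $\xi$ is written $\xi^r$. We use
$\boxtimes$ for tensor products other than the multiplication of this algebra.
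Equip $T^{(N)}(V)^{\boxtimes j}$ with the factorwise product, discard all terms
of total degree above $N$, and norm
$V^{\otimes i_1}\boxtimes\cdots\boxtimes V^{\otimes i_j}$ as
$V^{\otimes(i_1+\cdots+i_j)}$. Let $\delta_j$ be the homomorphism from
$T^{(N)}(V)$ to this algebra with
\[
\delta_j(v)=v\boxtimes\mathbf1\boxtimes\cdots\boxtimes\mathbf1+\cdots+
\mathbf1\boxtimes\cdots\boxtimes\mathbf1\boxtimes v,\qquad v\in V.
\]
The \emph{free nilpotent group} is
\begin{equation}\label{eq:G}
G\triangleq\big\{g\in T^{(N)}(V):\ g^0=1,\ \ \delta_j(g)=g^{\boxtimes j}
\text{ for all }j\ge1\big\}.
\end{equation}
It is closed under $\otimes$ because $\delta_j$ is a homomorphism. It contains
$e^v=\sum_{r\le N}v^{\otimes r}/r!$ for each $v\in V$ because the summands of
$\delta_j(v)$ commute.

\begin{defn}
A \emph{$\beta$-H\"older geometric rough path} is a continuous family
$(\X_{s,t})_{0\le s\le t\le T}$ in $G$ such that
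$\X_{s,u}\otimes\X_{u,t}=\X_{s,t}$ for $s\le u\le t$, and whose components
satisfy $\|X^r\|_{r\beta}<\infty$ for $1\le r\le N$. Here
$\|A\|_\theta\triangleq\sup_{s<t}|A_{s,t}|/(t-s)^\theta$.
\end{defn}

We put $\rho_\beta(\X,\tilde\X)\triangleq\sum_{r=1}^N\|X^r-\tilde X^r\|_{r\beta}$
and $\|\X\|_\beta\triangleq\rho_\beta(\X,\mathbf1)$, and likewise with $\alpha$
in place of $\beta$. From now on, $\X$ and $\tilde\X$ are $\beta$-H\"older
geometric rough paths over $V$.

\subsection{Controlled rough paths}

Let $\cP(W)\triangleq W\oplus\bigoplus_{r=1}^{N-1}\cL(V^{\otimes r};W)$. An
element $a=(a^0,\dots,a^{N-1})$ is the same thing as a bounded linear map
\[
a(\xi)=\sum_{r=0}^{N-1}a^r(\xi^r),\qquad\xi\in T^{(N)}(V),
\]
that vanishes on $V^{\otimes N}$. We think of its restriction to $G$ as a
polynomial with coefficients $a^r$.

\begin{defn}
The \emph{remainder} of a continuous path
$\Y=(Y^0,\dots,Y^{N-1}):[0,T]\to\cP(W)$ with respect to $\X$ is
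\[
\R\Y_{s,t}\triangleq\Y_t-\Y_s(\X_{s,t}\otimes\cdot\,)\in\cP(W).
\]
The path is \emph{controlled by $\X$} if
$\|\Y\|_{\X;\alpha}\triangleq\sum_{r=0}^{N-1}\|\R\Y^r\|_{(N-r)\alpha}$ is finite.
\end{defn}

This is the usual definition, since the coefficients of the remainder are
\begin{equation}\label{eq:rem}
\R\Y^r_{s,t}=Y^r_t-Y^r_s-\sum_{l=1}^{N-1-r}Y^{r+l}_s(X^l_{s,t}\otimes\cdot\,).
\end{equation}
If $\tilde\Y$ is controlled by $\tilde\X$, we set
\[
d_{\X,\tilde\X;\alpha}(\Y,\tilde\Y)\triangleq
\sum_{r=0}^{N-1}\|\R\Y^r-\R\tilde\Y^r\|_{(N-r)\alpha}.
\]

\section{Elementary estimates for polynomials and controlled paths}

The first lemma recovers the coefficients of a polynomial from its values on
the ball
\[
G_h\triangleq\{g\in G:\ |g^i|\le h^i\text{ for }1\le i\le N\},\qquad h>0.
\]

\begin{lem}\label{lem:test}
There is a constant $C_N$, depending only on $N$, such that
\[
|a^r(v_1\otimes\cdots\otimes v_r)|\le C_N\sup_{g\in G_h}|a(g)|
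\]
whenever $a\in\cP(U)$, $0\le r\le N-1$ and $|v_1|,\dots,|v_r|\le h$. By
(\ref{eq:ident}), it follows that $|a^r|\le\kappa C_Nh^{-r}\sup_{G_h}|a|$.
\end{lem}

\begin{proof}
Fix distinct points $\lambda_0,\dots,\lambda_N\in[0,1/N]$. Lagrange
interpolation provides numbers $c_k$ with $p'(0)=\sum_kc_kp(\lambda_k)$ for all
polynomials $p$ of degree at most $N$. The choice $p(\lambda)=e^{\lambda v}$
gives $v=\sum_kc_ke^{\lambda_kv}$. Hence
\[
v_1\otimes\cdots\otimes v_r=\sum_{k_1,\dots,k_r}c_{k_1}\cdots c_{k_r}\,
e^{\lambda_{k_1}v_1}\otimes\cdots\otimes e^{\lambda_{k_r}v_r}.
\]
Each product of exponentials lies in $G_h$, since its degree $i$ component has
norm at most $(\sum_m\lambda_{k_m}|v_m|)^i/i!\le h^i$. Now apply $a$ to both
sides.
\end{proof}

\noindent\textbf{Notation.} We shall prove bounds and continuity estimates
together. Let $\Y,\tilde\Y$ be controlled by $\X,\tilde\X$ respectively. Put
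\begin{align*}
K&\triangleq T+\|\X\|_\alpha+\|\Y\|_{\X;\alpha}+\max_{1\le r\le N-1}|Y^r_0|,\\
D&\triangleq\rho_\alpha(\X,\tilde\X)+d_{\X,\tilde\X;\alpha}(\Y,\tilde\Y)
+\max_{0\le r\le N-1}|Y^r_0-\tilde Y^r_0|,
\end{align*}
and define $\tilde K$ in the same way as $K$. Note that $K$ does not involve
$Y^0_0$. The letter $M$ stands for a polynomial in $K,\tilde K$ with
non-negative coefficients depending only on $N,\alpha,\beta,\kappa$. Given
$s<t$, let $h\triangleq(t-s)^\alpha$. If $A$ is a quantity built from $(\X,\Y)$
and $\tilde A$ is its counterpart for $(\tilde\X,\tilde\Y)$, then
\[
A=O(h^k)\quad\text{means}\quad|A|+|\tilde A|\le Mh^k\ \text{ and }\
|A-\tilde A|\le MDh^k.
\]
A term $O(h^{k+1})$ is also $O(h^k)$, as $h\le1+T$. For any bounded bilinear
product, the identity $AB-\tilde A\tilde B=(A-\tilde A)B+\tilde A(B-\tilde B)$
shows that
\begin{equation}\label{eq:prod}
O(h^k)\cdot O(h^l)=O(h^{k+l}).
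\end{equation}

\begin{lem}\label{lem:basic}
We have $X^r_{s,t}=O(h^r)$ and $\R\Y^r_{s,t}=O(h^{N-r})$. Uniformly in
$u\in[0,T]$, we also have $Y^0_u=Y^0_0+O(1)$, and $Y^r_u=O(1)$ for $r\ge1$.
\end{lem}

\begin{proof}
The first two claims restate the definitions. Taking $(s,t)=(0,u)$ in
(\ref{eq:rem}) and using (\ref{eq:prod}), we get $Y^r_u-Y^r_0=O(1)$ for every
$r\ge0$. This gives the other two.
\end{proof}

\section{Stability under Lipschitz transforms}

\begin{defn}
Let $\gamma\in(n,n+1]$ with $n\ge0$ an integer. A family $F=(F^0,\dots,F^n)$ of
maps $F^j:W\to\cL(W^{\boxtimes j};U)$ with symmetric values is
\emph{$\gamma$-Lipschitz} if there is a constant $L$ such that
\[
|F^j(y)|\le L,\qquad
\Big|F^j(y+w)-\sum_{l=0}^{n-j}\frac1{l!}F^{j+l}(y)(w^{\boxtimes l}\boxtimes\cdot\,)\Big|
\le L|w|^{\gamma-j}
\]
for all $y,w\in W$ and $0\le j\le n$. The least such $L$ is
$\|F\|_{\text{Lip-}\gamma}$.
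\end{defn}

Let $F$ be $\gamma$-Lipschitz with $\gamma\in(N,N+1]$. Then $F^0$ is of class
$C^N$ and $F^{j+1}$ is the derivative of $F^j$. We norm $F^N$ as the derivative
of $F^{N-1}$. Thus $F^0,\dots,F^N$ are bounded by $\|F\|_{\text{Lip-}N}$, the
norm of $(F^0,\dots,F^{N-1})$. If $\gamma=N+1$, they are all bounded and
Lipschitz continuous with constant $\|F\|_{\text{Lip-}(N+1)}$.

For $a\in\cP(W)$, define $F[a]\in\cP(U)$ by $F[a]^0\triangleq F^0(a^0)$ and
\begin{equation}\label{eq:comp}
F[a]^r\triangleq\sum_{j=1}^r\frac1{j!}\sum_{i_1+\cdots+i_j=r}
F^j(a^0)\circ(a^{i_1}\boxtimes\cdots\boxtimes a^{i_j})\circ\delta_j|_{V^{\otimes r}},
\qquad1\le r\le N-1.
\end{equation}
Here and below the indices $i_m$ range over $\{1,\dots,N-1\}$, and $a^i$
vanishes in degrees other than $i$. By (\ref{eq:ident}), these operators are
bounded and depend continuously on $a$. The composition of $F$ with $\Y$, as
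defined in \cite[(4.2)]{BG22}, is the continuous path
$F(\Y)_t\triangleq F[\Y_t]$.

On the group, $F[a]$ is simply a Taylor polynomial of $g\mapsto F^0(a(g))$. The
next lemma records the error.

\begin{lem}\label{lem:taylor}
Let $a\in\cP(W)$ and $g\in G$. Set $w_i\triangleq a^i(g^i)$ and
$w\triangleq w_1+\cdots+w_{N-1}$. Then $E(a,g)\triangleq F^0(a(g))-F[a](g)$ is
given by
\begin{align}
E(a,g)={}&\sum_{j=1}^{N-1}\frac1{j!}\sum_{i_1+\cdots+i_j\ge N}
F^j(a^0)(w_{i_1}\boxtimes\cdots\boxtimes w_{i_j})\nonumber\\
&+\int_0^1\frac{(1-\theta)^{N-1}}{(N-1)!}F^N(a^0+\theta w)(w^{\boxtimes N})\,\dd\theta.
\label{eq:E}
\end{align}
\end{lem}

\begin{proof}
Expand $F^0(a(g))=F^0(a^0+w)$ by Taylor's formula with the above integral as
remainder, and multiply out $w^{\boxtimes j}$ for $j\le N-1$. If
$i_1+\cdots+i_j=r\le N-1$, then (\ref{eq:G}) gives
\[
w_{i_1}\boxtimes\cdots\boxtimes w_{i_j}
=(a^{i_1}\boxtimes\cdots\boxtimes a^{i_j})\big(\delta_j(g^r)\big).
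\]
So these terms and $F^0(a^0)$ add up to $F[a](g)$. The others form the sum in
(\ref{eq:E}).
\end{proof}

We can now prove the main result, which is \cite[Theorem 4.1]{BG22}.

\begin{thm}\label{thm:main}
(i) [Stability] If $\Y$ is controlled by $\X$ and $F$ is $\gamma$-Lipschitz with
$\gamma\in(N,N+1]$, then $F(\Y)$ is controlled by $\X$ and
\[
\|F(\Y)\|_{\X;\alpha}\le\|F\|_{\text{\rm Lip-}N}\,M(K).
\]
(ii) [Continuity estimate] If moreover $\tilde\Y$ is controlled by $\tilde\X$
and $\gamma=N+1$, then
\[
d_{\X,\tilde\X;\alpha}\big(F(\Y),F(\tilde\Y)\big)
\le\|F\|_{\text{\rm Lip-}(N+1)}\,M(K,\tilde K)\,D.
\]
\end{thm}

\begin{proof}
We treat both parts at once, taking $(\tilde\X,\tilde\Y)=(\X,\Y)$ in (i). By
linearity in $F$, we may assume that the relevant norm of $F$ is $1$. Then
\begin{equation}\label{eq:Fj}
F^j(z)=O(1)\qquad\text{whenever }z=Y^0_0+O(1)\text{ and }0\le j\le N.
\end{equation}
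In (i) this only says that $F^j$ is bounded. In (ii) we also use
$|F^j(z)-F^j(\tilde z)|\le|z-\tilde z|\le MD$.

Fix $s<t$ and $g\in G_h$, the same for both sets of data. Put
\[
\hat g\triangleq\X_{s,t}\otimes g\in G,\qquad y\triangleq\Y_t(g),\qquad
\hat y\triangleq\Y_s(\hat g).
\]
By the definition of $E$, the remainder of $\Z\triangleq F(\Y)$ satisfies
\begin{align}
\R\Z_{s,t}(g)&=F[\Y_t](g)-F[\Y_s](\hat g)\nonumber\\
&=\big(F^0(y)-F^0(\hat y)\big)-E(\Y_t,g)+E(\Y_s,\hat g).\label{eq:three}
\end{align}
We estimate the three terms by Lemma \ref{lem:basic} and (\ref{eq:prod}).

Both $g^i$ and $\hat g^i=\sum_lX^l_{s,t}\otimes g^{i-l}$ are $O(h^i)$. For either
of the two $E$-terms, we therefore have $w_i=O(h^i)$ and
$a^0+\theta w=Y^0_0+O(1)$ in (\ref{eq:E}), uniformly in $\theta\in[0,1]$. By
(\ref{eq:Fj}), both $E$-terms are $O(h^N)$. Next, $\hat y=Y^0_0+O(1)$ and
$y-\hat y=\sum_r\R\Y^r_{s,t}(g^r)=O(h^N)$, so that
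\[
F^0(y)-F^0(\hat y)=\int_0^1F^1\big(\hat y+\theta(y-\hat y)\big)(y-\hat y)\,\dd\theta=O(h^N).
\]
We have shown that
\begin{equation}\label{eq:values}
\R\Z_{s,t}(g)=O(h^N)\qquad\text{uniformly in }g\in G_h.
\end{equation}
Lemma \ref{lem:test}, applied to $\R\Z_{s,t}$ and to
$\R\Z_{s,t}-\R\tilde\Z_{s,t}$, now yields
\[
|\R\Z^r_{s,t}|\le Mh^{N-r},\qquad|\R\Z^r_{s,t}-\R\tilde\Z^r_{s,t}|\le MDh^{N-r}
\qquad(0\le r\le N-1).
\]
Since $h=(t-s)^\alpha$, these are the two assertions.
\end{proof}

\begin{rem}
The assumption that $\X$ is geometric was used once, to know that
$\X_{s,t}\otimes g\in G$. This fact takes the place of the algebraic lemma
\cite[Lemma 4.1]{BG22}.
\end{rem}

We close the section with a supplement, not needed elsewhere, on tensor norms
for which the convention (\ref{eq:ident}) fails. For (\ref{eq:comp}) to define
bounded operators, the norms over $V$ and $W$ must still be related. The natural
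condition is
\begin{equation}\label{eq:cross}
|A_1\boxtimes\cdots\boxtimes A_j|\le\kappa|A_1|\cdots|A_j|,\qquad
A_m\in\cL(V^{\otimes i_m};W),\quad i_1+\cdots+i_j\le N.
\end{equation}
It holds, for instance, for injective norms and for Hilbert-Schmidt norms.

\begin{prop}\label{prop:norms}
Theorem \ref{thm:main} remains true with (\ref{eq:cross}) in place of
(\ref{eq:ident}).
\end{prop}

\begin{proof}
The proof of (\ref{eq:values}) and the first assertion of Lemma \ref{lem:test}
are unchanged. Fix $r$ and write $a=\Y_s$, $x=\X_{s,t}$. The formula for
$Z^r_t=F[\Y_t]^r$ involves only $Y^i_t$ and $F^j(Y^0_t)$ with $i,j\le r$. For
these indices, (\ref{eq:rem}) and Taylor's formula give
\begin{align*}
Y^i_t&=a^i+\sum_{l=1}^{N-1-i}a^{i+l}(x^l\otimes\cdot\,)+O(h^{N-r}),\\
F^j(Y^0_t)&=\sum_{l<N-r}\frac1{l!}F^{j+l}(a^0)
\big((Y^0_t-a^0)^{\boxtimes l}\boxtimes\cdot\,\big)+O(h^{N-r}).
\end{align*}
The integral remainder in the second line involves $F^{j+N-r}$, to which
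(\ref{eq:Fj}) applies. Insert both lines into
$\R\Z^r_{s,t}=F[\Y_t]^r-\sum_{l\ge0}F[a]^{r+l}(x^l\otimes\cdot\,)$, using the
first also for $Y^0_t-a^0$. By (\ref{eq:cross}) and (\ref{eq:prod}) we obtain, in
operator norm,
\begin{equation}\label{eq:Q}
\R\Z^r_{s,t}=\sum_{m<N-r}Q_m(a,x)+O(h^{N-r}).
\end{equation}
Here the bounded operator $Q_m(a,x)$ collects the terms of degree $m$ in $x$,
where $x^l$ has degree $l$. It suffices to show that $Q_m(a,x)=0$.

For a single set of data, the proofs of (\ref{eq:values}) and (\ref{eq:Q}) use
only the triple $(\Y_s,\X_{s,t},\Y_t)$, the fact that $\X_{s,t}\in G$, and the
bounds on this triple in Lemma \ref{lem:basic}. They therefore apply to the
triple $(a,x_\varepsilon,a(x_\varepsilon\otimes\cdot\,))$ with
$h=\varepsilon\in(0,1]$, where
$x_\varepsilon\triangleq(\varepsilon^lx^l)_{l\le N}\in G$, with constants
independent of $\varepsilon$. Together with the first assertion of Lemma
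\ref{lem:test}, they show that for fixed $v_1,\dots,v_r$,
\[
\Big|\sum_{m<N-r}\varepsilon^mQ_m(a,x)(v_1\otimes\cdots\otimes v_r)\Big|
\le C\varepsilon^{N-r}.
\]
Letting $\varepsilon\to0$, we see that all coefficients on the left vanish.
Since elementary tensors span a dense subspace, $Q_m(a,x)=0$.
\end{proof}

\section{Estimates for rough integrals}

We use the sewing lemma in the following form
(cf.\ \cite{Gub04} and \cite[Lemma 4.2]{FH14}). Let $\Xi_{s,t}$ take values in a
Banach space. Suppose that $\|\Xi\|_\alpha<\infty$ and that, for some $\theta>1$,
\[
|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le L(t-s)^\theta,\qquad s\le u\le t.
\]
Then the sums $\sum_i\Xi_{t_i,t_{i+1}}$ over partitions of $[0,t]$ converge to a
limit $I_t$ as the mesh tends to zero, and
$|I_t-I_s-\Xi_{s,t}|\le C_\theta L(t-s)^\theta$.

Let $\Z$ be a path in $\cP(\cL(V;U))$ controlled by $\X$. By (\ref{eq:ident}),
$Z^{k-1}_s$ acts on $V^{\otimes k}$ through
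$\xi\otimes v\mapsto Z^{k-1}_s(\xi)v$. Put
$\Xi_{s,t}\triangleq\sum_{k=1}^NZ^{k-1}_s(X^k_{s,t})$.

\begin{prop}\label{prop:int}
The sums of $\Xi$ converge to a path $I^0$, and
\[
\I=\int_0^\cdot\Z\,\dd\X\triangleq(I^0,Z^0,\dots,Z^{N-2})
\]
is controlled by $\X$. If $T\le1$ and $\tilde\I$ is built in the same way from
$(\tilde\X,\tilde\Z)$, then
\begin{align*}
\|\I\|_{\X;\alpha}&\le CT^{\beta-\alpha}\|\X\|_\beta
\big(\|\Z\|_{\X;\alpha}+|Z^{N-1}_0|\big),\\
d_{\X,\tilde\X;\alpha}(\I,\tilde\I)&\le CT^{\beta-\alpha}\Big[\|\X\|_\beta
\big(d_{\X,\tilde\X;\alpha}(\Z,\tilde\Z)+|Z^{N-1}_0-\tilde Z^{N-1}_0|\big)\\
&\hspace{26mm}+\rho_\beta(\X,\tilde\X)
\big(\|\tilde\Z\|_{\tilde\X;\alpha}+|\tilde Z^{N-1}_0|\big)\Big].
\end{align*}
\end{prop}

\begin{proof}
From $\X_{s,t}=\X_{s,u}\otimes\X_{u,t}$ and (\ref{eq:rem}) we get
\begin{equation}\label{eq:defect}
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=\sum_{k=1}^N\R\Z^{k-1}_{s,u}(X^k_{u,t}).
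\end{equation}
The $k$-th term has order $(N-k+1)\alpha+k\beta\ge N\alpha+\beta>1$ in $t-s$. So
the sewing lemma applies with $\theta=N\alpha+\beta$, both to $\Xi$ and to
$\Xi-\tilde\Xi$. By (\ref{eq:rem}) again,
\begin{equation}\label{eq:RI}
\R\I^r_{s,t}=\big(Z^{N-1}_0+\R\Z^{N-1}_{0,s}\big)(X^{N-r}_{s,t}\otimes\cdot\,)+
\begin{cases}
I^0_t-I^0_s-\Xi_{s,t},&r=0,\\
\R\Z^{r-1}_{s,t},&r\ge1.
\end{cases}
\end{equation}
The three expressions on the right have orders $(N-r)\beta$, $N\alpha+\beta$ and
$(N-r+1)\alpha$ in $t-s$. Each is at least $(N-r)\alpha+(\beta-\alpha)$, because
$\beta\le2\alpha$. Hence $\I$ is controlled, and for $T\le1$ we gain the factor
$T^{\beta-\alpha}$. The estimates follow on bounding (\ref{eq:defect}),
(\ref{eq:RI}) and their differences with the tilde versions term by term,
splitting products as for (\ref{eq:prod}). The term $\R\Z^{r-1}_{s,t}$ contains
no factor of $\X$, so in the two estimates of the statement the factor
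$\|\X\|_\beta$ is to be read as $\max(1,\|\X\|_\beta)$.
\end{proof}

\section{Rough differential equations}

Let $F$ be an $(N+1)$-Lipschitz function from $U$ to $\cL(V;U)$, and abbreviate
its norm to $\|F\|$. For a controlled path $\Y$ in $\cP(U)$, set
\[
\cM(\Y)\triangleq(Y^0_0,0,\dots,0)+\int_0^\cdot F(\Y)\,\dd\X.
\]
On a subinterval, $\cM$ is defined in the same way from the left endpoint.

\begin{defn}
A \emph{solution} of $\dd\Y=F(\Y)\,\dd\X$ starting from $y\in U$ is a path $\Y$
controlled by $\X$ with $Y^0_0=y$ and $\cM(\Y)=\Y$.
\end{defn}

The following result is \cite[Theorem 6.1]{BG22}.

\begin{thm}\label{thm:rde}
(i) [Existence and uniqueness] For every $y\in U$ there is exactly one solution
on $[0,T]$ starting from $y$.\\
(ii) [Continuity estimate] Suppose that $\|\X\|_\beta,\|\tilde\X\|_\beta\le B$.
The solutions $\Y,\tilde\Y$ driven by $\X,\tilde\X$ and starting from
$y,\tilde y$ satisfy
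\[
d_{\X,\tilde\X;\alpha}(\Y,\tilde\Y)\le C(T,B,\|F\|)
\big(\rho_\beta(\X,\tilde\X)+|y-\tilde y|\big),
\]
where $C$ is continuous and increasing in each argument.
\end{thm}

In the proof we fix such a bound $B$, write $\rho$ for
$\rho_\beta(\X,\tilde\X)$, and drop the subscripts of $d$.

\subsection{Local contraction}

Since $F[a]^r$ depends only on $a^0,\dots,a^r$, the recursion $a^0=y$,
$a^{r+1}=F[a]^r$ determines an element $a=\Phi(y)$ of $\cP(U)$. Every solution
satisfies $\Y_t=\Phi(Y^0_t)$ for all $t$. By (\ref{eq:comp}) and induction on
$r\le N-1$, the maps $y\mapsto F[\Phi(y)]^r$ are bounded and Lipschitz, with
constants depending only on $\|F\|$. In particular, so are the components
$\Phi^r$ with $r\ge1$.

\begin{lem}\label{lem:local}
For each $R\ge1$ there is $\tau_R\in(0,1]$, depending only on $R$, $B$ and an
upper bound for $\|F\|$, with the following property. On an interval of length
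at most $\tau_R$, let $\Y,\tilde\Y$ be controlled by $\X,\tilde\X$, with initial
values $\Phi(y),\Phi(\tilde y)$ and seminorms at most $R$. Then $\cM(\Y)$ has
initial value $\Phi(y)$, and
\[
\|\cM(\Y)\|_{\X;\alpha}\le1,\qquad
d\big(\cM(\Y),\cM(\tilde\Y)\big)\le\tfrac12\big(d(\Y,\tilde\Y)+\rho+|y-\tilde y|\big).
\]
\end{lem}

\begin{proof}
The initial value is given by the definition of $\Phi$. On an interval of length
$\tau\le1$ we have $\rho_\alpha\le\rho_\beta$, and $K,\tilde K$ are bounded in
terms of $R,B,\|F\|$. Theorem \ref{thm:main}, Proposition \ref{prop:int} and the
above properties of $\Phi$ give both inequalities with
$C(R,B,\|F\|)\tau^{\beta-\alpha}$ in place of $1$ and $\frac12$. It remains to
take $\tau$ small.
\end{proof}

\subsection{Global existence, uniqueness and continuity}

Local remainders are patched by the telescoping identity
\begin{equation}\label{eq:patch}
\R\Y_{s,t}=\sum_{i=1}^m\R\Y_{u_{i-1},u_i}(\X_{u_i,t}\otimes\cdot\,),\qquad
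s=u_0<\cdots<u_m=t.
\end{equation}
Its degree $r$ component is a sum of the terms
$\R\Y^{r+l}_{u_{i-1},u_i}(X^l_{u_i,t}\otimes\cdot\,)$. If $\Y$ is controlled on
every $[u_{i-1},u_i]$, each of them has order at least $(N-r)\alpha$ in $t-s$.

\begin{proof}[Proof of Theorem \ref{thm:rde}]
Divide $[0,T]$ into $n=\lceil T/\tau_1\rceil$ equal intervals
$J_k=[t_k,t_{k+1}]$, $0\le k<n$.

\emph{Existence.} Given $z\in U$, consider the controlled paths on $J_k$ with
initial value $\Phi(z)$ and seminorm at most $1$. This set contains
$t\mapsto\Phi(z)(\X_{t_k,t}\otimes\cdot\,)$, whose remainder is zero. It is
complete under $d$: a Cauchy sequence converges uniformly by Lemma
\ref{lem:basic}, and bounds on remainders pass to the limit. By Lemma
\ref{lem:local}, $\cM$ is a contraction of this set and so has a fixed point.

Take $z=y$ on $J_0$, and on each later interval let $z$ be the terminal value of
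$Y^0$ on the previous one. The pieces agree at the endpoints in all degrees,
because $\Y_t=\Phi(Y^0_t)$. Their concatenation is controlled, by
(\ref{eq:patch}) with the points $t_k\in(s,t)$ as intermediate points. It is a
solution since the integral is additive over intervals.

\emph{Uniqueness.} Let $R\ge1$ bound the seminorms of two solutions starting
from $y$. If they agree at the left endpoint of an interval of length at most
$\tau_R$, Lemma \ref{lem:local} gives $d\le d/2$ there, so they agree on that
interval. Finitely many such steps cover $[0,T]$.

\emph{Continuity estimate.} By the construction, $\Y$ and $\tilde\Y$ have
seminorm at most $1$ on each $J_k$. Let $d_k$ be their distance on $J_k$ and let
$e_k\triangleq|Y^0_{t_k}-\tilde Y^0_{t_k}|$. Lemmas \ref{lem:local} and
\ref{lem:basic}, with the Lipschitz continuity of $\Phi$, give
\[
d_k\le\rho+e_k,\qquad e_{k+1}\le C(B,\|F\|)(\rho+e_k+d_k).
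\]
By induction, $d_k\le C_1^k(\rho+|y-\tilde y|)$ with $C_1=C_1(B,\|F\|)$.
Subtracting the identities (\ref{eq:patch}) for $\Y$ and $\tilde\Y$, we find
\[
d(\Y,\tilde\Y)\le C(T,B)\sum_{k=0}^{n-1}(d_k+\rho),
\]
and the estimate follows. The resulting constant is bounded on bounded sets of
$(T,B,\|F\|)$, so it is dominated by a continuous increasing function.
\end{proof}

\end{document}
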